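# The sharp threshold for existence of the gauge for fractional Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the Green operator of $(-\Delta)^{\alpha/2}$ in a bounded $C^{1,1}$ domain, let $\omega$ be a positive measure, and put $Tf=G(f\omega)$. Frazier and Verbitsky proved that, for $1\le\alpha<2$, the gauge exists if $\|T\|_{L^2(\omega)\to L^2(\omega)}$ is below a small constant depending on the domain. We show that the optimal constant is
$$\Gamma(\alpha)\sin(\pi\alpha/2)\big/\Gamma\big(\tfrac{1+\alpha}2\big)^2$$
in every dimension, and that existence fails at the endpoint. The same holds in $C^1$ domains, convex domains and Lipschitz polyhedra. In an arbitrary bounded Lipschitz domain we settle the case $\alpha=1$, and for $1<\alpha<2$ we determine the threshold to within a factor $1.033$.

## 1. Introduction

Throughout, $n\ge2$, $0<\alpha<2$, and $\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain. Put $\delta(x)=\operatorname{dist}(x,\Omega^c)$. Let $G$ be the Green operator of $(-\Delta)^{\alpha/2}$ in $\Omega$ with zero exterior data. For a locally finite positive Borel measure $\omega$ on $\Omega$, set
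$$Tf=G(f\omega),\qquad t(\omega)=\|T\|_{L^2(\omega)\to L^2(\omega)},\qquad u_\omega=\sum_{j\ge0}T^j1 .$$
The *gauge* $u_\omega$ is the minimal nonnegative solution of $u=1+G(u\omega)$. This equation is the integral form of
$$(-\Delta)^{\alpha/2}u=\omega u\ \text{ in }\Omega,\qquad u=1\ \text{ in }\Omega^c .$$
We say that the gauge *exists* if $u_\omega<\infty$ almost everywhere. The threshold for existence is
$$\gamma(\Omega,\alpha)=\inf\{t(\omega):\text{ the gauge of }\omega\text{ does not exist}\}.$$

### Previous results

Frazier and Verbitsky [FV, Theorems 1.3 and 1.4] proved the following.

- If $\Omega$ is $C^{1,1}$, $\alpha<1$ and $t(\omega)<1$, then $u_\omega\in L^1(\Omega)$. Their proof of this also works in Lipschitz domains.
- If $\Omega$ is $C^{1,1}$ and $1\le\alpha<2$, then $u_\omega\in L^1(\Omega)$ when $t(\omega)$ is below a non-explicit constant depending on $\Omega$ and $\alpha$. The constant given by their proof is less than $(2-\alpha)/(2+\alpha)$.
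- If $1<\alpha<2$, then $\gamma(\Omega,\alpha)<1$. They also note that, for convex domains, the threshold tends to $0$ as $\alpha\to2$.

These results do not decide whether $t(\omega)<1$ suffices when $\alpha=1$, and they do not give the threshold for any $\alpha\ge1$. I know of no later improvement. The subsequent paper [FV2] treats $\alpha=2$ and refers to [FV] for the fractional case.

### New results

Define
$$\gamma_*=\gamma_*(\alpha)=\begin{cases}1,&0<\alpha\le1,\\[2pt] \dfrac{\Gamma(\alpha)\sin(\pi\alpha/2)}{\Gamma\big(\frac{1+\alpha}{2}\big)^2},&1<\alpha<2.\end{cases}$$
Smallness beyond $t(\omega)<1$ will be needed only near the boundary, so we also put
$$t_\partial(\omega)=\inf\{t(\omega|_{\Omega\setminus K}):K\subset\Omega\text{ compact}\}\le t(\omega).$$

For $0<\varepsilon<1$, call $x\in\Omega$ *$\varepsilon$-flat* if there is a unit vector $\nu$ such that, for all $|z|<1/\varepsilon$,
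$$1+z\cdot\nu>\varepsilon\ \Rightarrow\ x+\delta(x)z\in\Omega,\qquad 1+z\cdot\nu<-\varepsilon\ \Rightarrow\ x+\delta(x)z\notin\Omega .$$
Let $N_\varepsilon$ be the open set of points of $\Omega$ that are not $\varepsilon$-flat. Our geometric condition is
$$\int_{N_\varepsilon}\delta^{-\alpha}\,dx<\infty\quad\text{for every }\varepsilon\in(0,1).\tag{F}$$
Section 7 shows that (F) holds in all bounded $C^1$ domains, convex domains and Lipschitz polyhedra.

**Theorem 1.** *Let $\Omega$ be a bounded Lipschitz domain. If $\alpha>1$, assume (F). Then $\gamma(\Omega,\alpha)=\gamma_*(\alpha)$. More precisely:*

*(a) If $t(\omega)<\gamma_*$, or more generally if $t(\omega)<1$ and $t_\partial(\omega)<\gamma_*$, then $u_\omega\in L^1(\Omega)$. When $\alpha>1$ we even have $\int_\Omega u_\omega^2\,\delta^{-s}dx<\infty$ for every $s<1$.*

*(b) There is a measure $\omega$ with $t(\omega)=\gamma_*$ and $u_\omega\equiv\infty$ in $\Omega$.*

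The range $s<1$ is optimal, because $u_\omega\ge1$. The case $\alpha<1$ is due to [FV] and is included for completeness.

**Theorem 2.** *Let $\Omega$ be any bounded Lipschitz domain and let $1\le\alpha<2$. If $t(\omega)<1$ and $t_\partial(\omega)<\alpha(2-\alpha)$, then $u_\omega\in L^1(\Omega)$. Moreover,*
$$\alpha(2-\alpha)\le\gamma(\Omega,\alpha)\le\gamma_*(\alpha)<1.033\,\alpha(2-\alpha).$$

I do not know whether (F) can be dropped from Theorem 1 when $\alpha>1$.

The existence proofs use weighted energy estimates in the manner of Agmon [A]; see [KP] for versions on graphs. The extremal measure in Theorem 1(b) is the example from [FV]. We bound its norm using the Hardy inequality of Loss and Sloane [LS].

## 2. Preliminaries

By dilation we may assume $\operatorname{diam}\Omega\le1$. Let $J(x,y)=A|x-y|^{-n-\alpha}$ and
$$\mathcal E(u,v)=\frac12\iint_{\mathbb R^n\times\mathbb R^n}(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy .$$
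The constant $A$ is chosen so that $\mathcal E(v):=\mathcal E(v,v)=\|(-\Delta)^{\alpha/4}v\|_2^2$.

Let $H$ be the completion of $C_c^\infty(\Omega)$ in the norm $\mathcal E^{1/2}$. Its elements vanish off $\Omega$, and we always use quasicontinuous representatives. Lipschitz functions with compact support in $\Omega$ belong to $H$. Unmarked integrals are over $\Omega$ with respect to Lebesgue measure.

The killing density $\kappa(x)=\int_{\Omega^c}J(x,y)\,dy$ satisfies $\kappa\approx\delta^{-\alpha}$, by the exterior cone condition. For $v\in H$,
$$\mathcal E(v)=\frac12\iint_{\Omega\times\Omega}(v(x)-v(y))^2J\,dx\,dy+\int v^2\kappa .\tag{1}$$
Since $\Omega$ is Lipschitz,
$$|\{y\in B(x,R):0<\delta(y)<r\}|\le CR^{n-1}r\qquad(x\in\mathbb R^n,\ R,r>0).\tag{2}$$
Consequently
$$\int_{\Omega\cap B(x,R)}\delta^{-s}\le C_sR^{n-s}\qquad(0\le s<1).\tag{3}$$

We use the following known facts.

**(P1)** [FV, Lemma 2.5] The number $t(\omega)$ is the least constant $t$ such that $\int v^2d\omega\le t\,\mathcal E(v)$ for all $v\in H$.

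**(P2)** [FV, Proposition 1.1] The operator $\mathcal G=\sum_{j\ge0}T^jG$ has a nonnegative symmetric kernel. If $t(\omega)<1$ and $f\ge0$ is bounded, then $u=\mathcal Gf$ belongs to $H$ and
$$\mathcal E(u,\varphi)=\int u\varphi\,d\omega+\int f\varphi\qquad(\varphi\in H).$$
This includes the case $\omega=0$, where $\mathcal G=G$.

**(P3)** [FV, (3.7)] In a bounded Lipschitz domain, $G\kappa=1$.

**(P4)** If $g\ge0$ is locally Lipschitz in $\Omega$ and $Gg\in L^1$, then $Gg$ is locally Lipschitz in $\Omega$, and
$$Gg(x)\ge c\,\delta(x)^\alpha\inf_{B(x,\delta(x)/2)}g .$$

Both parts of (P4) are standard. Locally, $Gg$ differs from the Riesz potential of a compactly supported Lipschitz function by an $\alpha$-harmonic, hence smooth, function. The lower bound follows by comparison with the Green function of the ball.

By (P3), $u_\omega=\mathcal G\kappa$. Symmetry and Tonelli's theorem therefore give
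$$\int u_\omega f=\int\kappa\,\mathcal Gf\qquad(f\ge0).\tag{4}$$

## 3. The extremal measure

For $1<\alpha<2$, put
$$p=\frac{\alpha-1}{2},\qquad D=\int_0^1\frac{(1-l^p)^2}{(1-l)^{1+\alpha}}\,dl .$$
The integral $\int_0^1(1-l^p)^2(1-l)^{z-1}dl$ is analytic for $\operatorname{Re}z>-2$. For $\operatorname{Re}z>0$ it equals $\mathrm B(1,z)-2\mathrm B(1+p,z)+\mathrm B(\alpha,z)$, where $\mathrm B$ is the beta function. Continuing to $z=-\alpha$ and using the reflection formula, we obtain
$$1+\alpha D=\frac{2\Gamma(1+p)\Gamma(-2p)}{\Gamma(-p)}=\frac{\Gamma(1+p)^2}{\cos(\pi p)\,\Gamma(1+2p)}=\frac1{\gamma_*}.\tag{5}$$

Loss and Sloane [LS, Theorem 2.1], building on Bogdan and Dyda [BD], proved that for $f\in C_c^\infty(a,b)$,
$$\frac12\int_a^b\!\!\int_a^b\frac{(f(x)-f(y))^2}{|x-y|^{1+\alpha}}\,dx\,dy\ge D\int_a^bf(x)^2\Big(\frac1{x-a}+\frac1{b-x}\Big)^\alpha dx .\tag{6}$$
They write the constant as $\alpha^{-1}\big[2^{1-\alpha}\pi^{-1/2}\Gamma(1-\frac\alpha2)\Gamma(\frac{1+\alpha}2)-1\big]$. This equals $D$ by (5) and the duplication formula.

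**Lemma 3.** *For $0<\alpha<2$ and $v\in H$, we have $\int v^2\kappa\le\gamma_*\mathcal E(v)$. The measure $\omega=\kappa\,dx$ satisfies $t(\omega)\le\gamma_*$ and $u_\omega\equiv\infty$.*

*Proof.* For $\alpha\le1$ the inequality follows from (1). Let $\alpha>1$ and $v\in C_c^\infty(\Omega)$. For a unit vector $\nu$, put $r_\nu(x)=\inf\{r>0:x+r\nu\notin\Omega\}$. Polar coordinates give
$$\kappa(x)\le\frac A\alpha\int_{S^{n-1}}r_\nu(x)^{-\alpha}d\nu .$$
As in [LS], they also show that the first term on the right of (1) equals
$$\frac A2\int_{S^{n-1}}\int_{\nu^\perp}\frac12\iint_{U\times U}\frac{(v(z+s\nu)-v(z+s'\nu))^2}{|s-s'|^{1+\alpha}}\,ds\,ds'\,dz\,d\nu,$$
where $U=\{s:z+s\nu\in\Omega\}$.

Discard the pairs $(s,s')$ lying in different components of $U$, and apply (6) on each component. Since $(X+Y)^\alpha\ge X^\alpha+Y^\alpha$, the last display is at least
$$\frac{AD}2\int v^2\int_{S^{n-1}}(r_\nu^{-\alpha}+r_{-\nu}^{-\alpha})\,d\nu\,dx\ge\alpha D\int v^2\kappa .$$
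The inequality now follows from (1), (5) and density.

For $\omega=\kappa\,dx$, (P1) gives $t(\omega)\le\gamma_*$. By (P3), $T1=1$, so $u_\omega\equiv\infty$. ∎

## 4. A weighted criterion for existence

Write $\Psi(\xi)=\cosh\xi-1$. For $\rho:\Omega\to\mathbb R$, define
$$Q_\rho(v)=\iint_{\Omega\times\Omega}|v(x)v(y)|\,\Psi(\rho(x)-\rho(y))\,J(x,y)\,dx\,dy .$$

**Proposition 4.** *Let $\rho\ge0$ be locally Lipschitz in $\Omega$. Suppose that*
$$Q_\rho(v)\le q\,\mathcal E(v)\quad(v\in C_c^\infty(\Omega)),\qquad \int e^{-2\rho}\kappa<\infty .$$
*If $t(\omega)<1$ and $t_\partial(\omega)<1-q$, then $\int u_\omega^2e^{-2\rho}\kappa<\infty$.*

*Proof.* By Fatou's lemma, the bound on $Q_\rho$ extends to $H$. Put $\rho_k=\min(\rho,k)$ and $w=e^{\rho_k}$. Then $Q_{\rho_k}\le Q_\rho$.

We first check that multiplication by $w$ is bounded on $H$. For $\varphi\in C_c^\infty(\Omega)$ we have $w\varphi\in H$. For $x,y\in\Omega$,
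$$|(w\varphi)(x)-(w\varphi)(y)|\le e^k|\varphi(x)-\varphi(y)|+|\varphi(x)\varphi(y)|^{1/2}|w(x)-w(y)|,$$
and $(w(x)-w(y))^2=2w(x)w(y)\Psi(\rho_k(x)-\rho_k(y))$. Together with (1), this gives $\mathcal E(w\varphi)\le C_k\mathcal E(\varphi)$. The claim follows by density. Since $w$ is continuous, multiplication by $w$ also preserves quasicontinuity in $\Omega$.

Now let $f\ge0$ be bounded with compact support in $\Omega$, and put
$$u=\mathcal Gf,\qquad v=wu,\qquad F^2=\int f^2e^{2\rho}\kappa^{-1}.$$
The constants below do not depend on $f$ or $k$. Testing (P2) with $u$ and using (1), we get
$$(1-t(\omega))\,\mathcal E(u)\le\int fu\le F\,\mathcal E(u)^{1/2}.$$
Hence $\int u^2d\omega\le CF^2$.

Next test (P2) with $w^2u$. For $x,y\in\Omega$,
$$(u(x)-u(y))\big((w^2u)(x)-(w^2u)(y)\big)=(v(x)-v(y))^2-2v(x)v(y)\Psi(\rho_k(x)-\rho_k(y)).$$
Therefore
$$\mathcal E(v)-Q_{\rho_k}(v)=\int v^2d\omega+\int fwv .$$
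Choose a compact $K\subset\Omega$ with $t':=t(\omega|_{\Omega\setminus K})<1-q$. Since $\rho$ is bounded on $K$, we have $\int_Kv^2d\omega\le CF^2$. Thus
$$(1-q-t')\,\mathcal E(v)\le CF^2+F\,\mathcal E(v)^{1/2}.$$
It follows that $\int v^2\kappa\le\mathcal E(v)\le CF^2$. Letting $k\to\infty$ gives $\int u^2e^{2\rho}\kappa\le CF^2$.

By (4) and the Cauchy–Schwarz inequality,
$$\int u_\omega f=\int u\kappa\le\Big(\int u^2e^{2\rho}\kappa\Big)^{1/2}\Big(\int e^{-2\rho}\kappa\Big)^{1/2}\le CF .$$
Take $f=\min(u_\omega,j)\,e^{-2\rho}\kappa\,1_{\{\delta>1/j\}}$. Then $F^2\le\int u_\omega f\le CF$, so
$$\int_{\{\delta>1/j\}}\min(u_\omega,j)^2e^{-2\rho}\kappa=F^2\le C .$$
Letting $j\to\infty$ finishes the proof. ∎

## 5. Arbitrary Lipschitz domains

Here the weight is a power of the ratio of two Green potentials. The first lemma is a form of the construction of Hardy weights from two supersolutions [DFP, KPP].

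**Lemma 5.** *Let $g_1,g_2>0$ be locally Lipschitz in $\Omega$, with $h_i=Gg_i\in L^1$. Put $\sigma=\frac12\log(h_2/h_1)$. Then, for $0\le a\le1$,*
$$Q_{a\sigma}(v)\le a^2\mathcal E(v)\qquad(v\in C_c^\infty(\Omega)).$$

*Proof.* The power series of $\Psi$ gives $\Psi(a\xi)\le a^2\Psi(\xi)$, so we may take $a=1$. By truncating the $g_i$ and using Fatou's lemma, we may assume they are bounded. Then (P2) and (P4) give
$$\mathcal E(h_i,v^2/h_i)=\int g_iv^2/h_i\ge0 .$$
For $x,y\in\Omega$, write $X=|v(x)|$, $Y=|v(y)|$ and $r_i=h_i(y)/h_i(x)$. Then
$$\begin{aligned}\frac12\sum_{i=1}^2(h_i(x)-h_i(y))\Big(\frac{X^2}{h_i(x)}-\frac{Y^2}{h_i(y)}\Big)&=X^2+Y^2-\frac{r_1+r_2}2\Big(X^2+\frac{Y^2}{r_1r_2}\Big)\\&\le X^2+Y^2-XY\,\frac{r_1+r_2}{\sqrt{r_1r_2}}\\&=(X-Y)^2-2XY\,\Psi(\sigma(x)-\sigma(y)).\end{aligned}$$
Integrate against $J/2$ over $\Omega\times\Omega$, and add $\int v^2\kappa$ to both sides. We obtain
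$$0\le\frac12\sum_i\mathcal E(h_i,v^2/h_i)\le\mathcal E(v)-Q_\sigma(v).\qquad∎$$

The next lemma says that, on average, $G1$ decays at least as fast as it does in a smooth domain. The proof is a short version of Savaré's argument [S], which Borthagaray and Nochetto [BN] adapted to the fractional Laplacian.

**Lemma 6.** *Let $m=G1$. Then $\int m\,\delta^{-s}<\infty$ for every $s<1+\alpha/2$.*

*Proof.* By the Lipschitz condition, there are finitely many balls $B_j$ covering $\overline\Omega$, unit vectors $\nu_j$, and $c,r_0>0$ such that
$$x+r(\nu_j+\xi)\in\Omega\qquad(x\in\Omega\cap2B_j,\ |\xi|\le c,\ 0\le r\le r_0).$$
Choose $0\le\zeta_j\in C_c^\infty(B_j)$ with $\sum\zeta_j=1$ on $\overline\Omega$, and put $\Phi_r(x)=x+r\sum\zeta_j(x)\nu_j$.

Let $r$ be small, $x\in\Omega$ and $|\xi|\le c$. Adding the vectors $r\zeta_j(x)(\nu_j+\xi)$ to $x$ one at a time shows that $\Phi_r(x)+r\xi\in\Omega$. Hence $\Phi_r(\Omega)\subset\{\delta\ge cr\}$.

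The map $\Phi_r$ is a diffeomorphism of $\mathbb R^n$ whose bi-Lipschitz constant and Jacobian are $1+O(r)$. So $m_r=m\circ\Phi_r^{-1}$ belongs to $H$ and vanishes where $\delta<cr$. By a change of variables and (P2),
$$\mathcal E(m_r)\le(1+Cr)\mathcal E(m),\qquad \mathcal E(m,m_r)=\int m_r\ge(1-Cr)\int m=(1-Cr)\mathcal E(m).$$
Therefore
$$\int_{\{\delta<cr\}}m^2\kappa\le\mathcal E(m-m_r)\le Cr .$$
Thus $\int_{\{\delta<r\}}m^2\le Cr^{1+\alpha}$ for small $r$. By (2) and Cauchy–Schwarz, $\int_{\{\delta<r\}}m\le Cr^{1+\alpha/2}$. Summing over dyadic values of $r$ proves the lemma. ∎

**Proof of Theorem 2.** Since $t_\partial(\omega)<1-(\alpha-1)^2$, we can choose $a\in(\alpha-1,1)$ with $t_\partial(\omega)<1-a^2$. Then choose $\eta>0$ with $a(1-2\eta)>\alpha-1$. Put
$$s=1+\frac\alpha2-\eta,\qquad h=G(\delta^{-s}),\qquad\rho=\frac a2\log\frac hm .$$
Lemma 6 gives $\int h=\int m\delta^{-s}<\infty$. Since $\delta\le1$, we have $h\ge m$, so $\rho\ge0$. By (P4), $\rho$ is locally Lipschitz, $m\ge c\delta^\alpha$, and $h\ge c\delta^{\alpha-s}$. Lemma 5 gives $Q_\rho\le a^2\mathcal E$.

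The lower bound for $h$ yields
$$e^{-2\rho}\kappa\le C(m\delta^{s-\alpha})^a\delta^{-\alpha}=C(m\delta^{-s})^a(\delta^{-b})^{1-a},\qquad b=\frac{\alpha-2a+2a\eta}{1-a}.$$
Our choice of $\eta$ gives $b<1$. So $\int e^{-2\rho}\kappa<\infty$ by Hölder's inequality. Proposition 4 now gives $\int u_\omega^2e^{-2\rho}\kappa<\infty$. Also
$$e^{2\rho}\kappa^{-1}\le C\,\frac hm\,\delta^\alpha\le Ch\in L^1 .$$
By Cauchy–Schwarz, $u_\omega\in L^1$.

Together with Lemma 3, this proves $\alpha(2-\alpha)\le\gamma(\Omega,\alpha)\le\gamma_*$. The two bounds coincide at $\alpha=1$. For $\alpha>1$ we have $\alpha(2-\alpha)=1-4p^2$, and the product formulas for $\cos$ and $\Gamma$ give
$$\frac{\gamma_*}{\alpha(2-\alpha)}=\prod_{k\ge1}\Big(1-\frac{p^2}{(k+\frac12)^2}\Big)\frac{(k+p)^2}{k(k+2p)}=\prod_{k\ge1}\Big(1+\frac{p^2(\frac12-p)(2k+p+\frac12)}{k(k+2p)(k+\frac12)^2}\Big).$$
The logarithm of this product is at most
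$$p^2(1-2p)\sum_{k\ge1}\frac1{k^2(k+\frac12)}\le\frac1{27}\Big(\frac23+\sum_{k\ge2}k^{-3}\Big)<\frac{0.87}{27}<\log1.033 .\qquad∎$$

## 6. The sharp weight

In this section $1<\alpha<2$ and $p=(\alpha-1)/2$, until the proof of Theorem 1. For $0\le\theta\le1/2$, put
$$I(\theta)=\int_0^\infty\frac{\Psi(\theta\log l)\,l^p}{|1-l|^{1+\alpha}}\,dl .$$
This function is finite and continuous, by dominated convergence. We have $\Psi(p\log l)\,l^p=\frac12(1-l^p)^2$. Substituting $l\mapsto1/l$ on $(1,\infty)$ therefore gives $I(p)=D$. By (5),
$$\gamma_*\,\alpha I(p)=1-\gamma_* .\tag{7}$$
This identity makes the existence result match the example of Lemma 3.

**Proposition 7.** *Assume (F). Let $p<\theta<1/2$ and $\eta>0$. There is a locally Lipschitz function $\rho$ with $0\le\rho\le\theta\log(1/\delta)$ such that $\int e^{-2\rho}\kappa<\infty$ and*
$$Q_\rho(v)\le(\alpha I(\theta)+\eta)\int v^2\kappa\qquad(v\in C_c^\infty(\Omega)).$$

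*Proof.* We let $\rho$ grow like $\theta\log(1/\delta)$, but only across scales at which the boundary is flat. For a small $\varepsilon$ to be chosen, define
$$\chi(x,r)=\min\Big\{1,\ \varepsilon\inf_{b\in N_\varepsilon}\Big(\frac{|x-b|}r+\Big|\log\frac r{\delta(b)}\Big|\Big)\Big\},\qquad\rho(x)=\theta\int_{\delta(x)}^1\chi(x,r)\,\frac{dr}r ,$$
with $\inf\emptyset=\infty$. Then $0\le\rho\le\theta\log(1/\delta)$, and
$$|\chi(x,r)-\chi(y,r)|\le\min(1,\varepsilon|x-y|/r).$$

*Step 1: increments of $\rho$.* Fix $x\in\Omega$. For $y=x+\delta(x)z\in\Omega$, write
$$d=d(z)=\delta(y)/\delta(x),\qquad\Delta=\rho(y)-\rho(x).$$
Then $|d-1|\le|z|$ and
$$\frac\Delta\theta=\int_{\delta(y)}^{\delta(x)}\chi(y,r)\frac{dr}r+\int_{\delta(x)}^1(\chi(y,r)-\chi(x,r))\frac{dr}r .$$
The last integral has absolute value at most $\int_1^\infty\min(1,\varepsilon|z|/r)\,dr/r$. Hence
$$|\Delta|\le\theta|\log d|+\theta\min\{\varepsilon|z|,\ 1+\log(1+|z|)\}.\tag{8}$$
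In particular, $\rho$ is locally Lipschitz. If $x\in N_\varepsilon$, we may take $b=x$ in the definition of $\chi(y,r)$. This gives
$$|\Delta|\le\varepsilon|\log d|\Big(\frac{|z|}{\min(1,d)}+|\log d|\Big)+\varepsilon|z|\qquad(x\in N_\varepsilon).\tag{9}$$

*Step 2: a Schur test.* Since $2|v(x)v(y)|\le v(x)^2d^p+v(y)^2d^{-p}$, symmetry gives $Q_\rho(v)\le\int v^2S$, where
$$\delta(x)^\alpha S(x)=A\int_{\{z:\,x+\delta(x)z\in\Omega\}}\Psi(\Delta)\,d^p\,|z|^{-n-\alpha}\,dz .\tag{10}$$
We show that $S\le(\alpha I(\theta)+\eta)\kappa$ when $\varepsilon$ is small.

For $0<\tau<1/2$, let $E_\tau$ be the part of the domain of integration where $\tau\le|z|\le1/\tau$ and $d\ge\tau$. We first bound the integral off $E_\tau$, uniformly in $x$ and $\varepsilon$.

For $|z|\le1/2$, (8) bounds the integrand by $C|z|^{2-n-\alpha}$. For $|z|\ge1/2$ we have $d\le3|z|$, and (8) bounds the integrand by
$$C|z|^{\theta-n-\alpha}(d^{p+\theta}+d^{p-\theta})\le C|z|^{-n-\beta}(|z|/d)^{1/2},\qquad\beta=\alpha-p-2\theta>0 .$$
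Rescaling (2) gives
$$\int_{\{|z|<R,\ 0<d<\lambda\}}d^{-1/2}\,dz\le CR^{n-1}\lambda^{1/2}\qquad(R,\lambda>0).$$
So for $R\ge1$ the shell $R/2\le|z|<R$ contributes at most $CR^{-\beta}$. The part of that shell where $d<\tau$ contributes at most $CR^{-\beta}(\tau/R)^{1/2}$. Summing over dyadic $R$, the contribution to (10) from outside $E_\tau$ is at most
$$C(\tau^{2-\alpha}+\tau^{1/2}+\tau^\beta).\tag{11}$$

Now fix $\tau$ and let $\varepsilon\to0$. All terms $o(1)$ below are uniform in $x$. On $E_\tau$ we have $\tau\le d\le2/\tau$.

If $x\in N_\varepsilon$, then (9) shows that $E_\tau$ contributes $o(1)$ to (10).

Suppose instead that $x$ is $\varepsilon$-flat with vector $\nu$, and put $l=1+z\cdot\nu$. Once $1/\varepsilon>3+2/\tau$, the definition of flatness gives $|d-l|\le\varepsilon$ on $E_\tau$. By (8), $|\Delta|\le\theta|\log l|+o(1)$ there. So the contribution of $E_\tau$ is at most
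$$A\int_{\{l>0\}}\Psi(\theta\log l)\,l^p|z|^{-n-\alpha}dz+o(1)=A_1I(\theta)+o(1),$$
where $A_1=A\int_{\mathbb R^{n-1}}(1+|\xi|^2)^{-(n+\alpha)/2}d\xi$. At such a point we also have
$$\delta(x)^\alpha\kappa(x)\ge A\int_{\{|z|<1/\varepsilon,\ l<-\varepsilon\}}|z|^{-n-\alpha}dz=\frac{A_1}\alpha-o(1).$$

Finally, $\delta^\alpha\kappa\ge c>0$ throughout $\Omega$. Choose $\tau$ to make (11) small, and then choose $\varepsilon$ small. In both cases we obtain $S(x)\le(\alpha I(\theta)+\eta)\kappa(x)$.

*Step 3: integrability.* Now $\varepsilon$ is fixed, and constants may depend on it. We first observe that
$$b\in N_\varepsilon\quad\Longrightarrow\quad B(b,\varepsilon\delta(b)/8)\subset N_{\varepsilon/2}.\tag{12}$$
Indeed, suppose some $y$ in this ball were $\varepsilon/2$-flat with vector $\nu$. We have $\frac78\delta(b)\le\delta(y)\le\frac98\delta(b)$, so $B(b,\delta(b)/\varepsilon)\subset B(y,2\delta(y)/\varepsilon)$. The affine functions $\xi\mapsto\delta(b)+(\xi-b)\cdot\nu$ and $\xi\mapsto\delta(y)+(\xi-y)\cdot\nu$ differ by at most $\varepsilon\delta(b)/4$. Since $\frac14+\frac9{16}<1$, the point $b$ would be $\varepsilon$-flat. This proves (12).

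Given $x\in\Omega$, let $\Sigma=\{r\in[\delta(x),1]:\chi(x,r)<1\}$. If $\Sigma$ is empty, then $e^{-2\rho(x)}=\delta(x)^{2\theta}$. Otherwise choose $r\in\Sigma$ with $r\le2\inf\Sigma$. Then
$$e^{-2\rho(x)}\le(2\delta(x)/r)^{2\theta}.$$
Since $\chi(x,r)<1$, there is $b\in N_\varepsilon$ with $|x-b|<r/\varepsilon$ and $\delta(b)\approx r$. Every $y$ in the ball in (12) satisfies $\delta(y)\approx r$ and $|x-y|\le C\delta(y)$. In both cases, therefore,
$$e^{-2\rho(x)}\le C\delta(x)^{2\theta}\Big(1+\int_{N_{\varepsilon/2}}1_{\{|x-y|\le C\delta(y)\}}\,\delta(y)^{-n-2\theta}dy\Big).$$
Multiply by $\delta(x)^{-\alpha}$ and integrate in $x$. Since $0<\alpha-2\theta<1$, (3) and (F) give
$$\int e^{-2\rho}\kappa\le C+C\int_{N_{\varepsilon/2}}\delta(y)^{-\alpha}dy<\infty .\qquad∎$$

**Proof of Theorem 1.** (a) For $\alpha<1$ we have $\kappa\in L^1$, and Proposition 4 applies with $\rho=0$ and $q=0$. The case $\alpha=1$ is contained in Theorem 2.

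Let $\alpha>1$. By (7), for all $\theta>p$ close enough to $p$ and all small $\eta>0$,
$$q:=\gamma_*(\alpha I(\theta)+\eta)<1-t_\partial(\omega).$$
Take $\rho$ from Proposition 7. Lemma 3 gives $Q_\rho\le q\,\mathcal E$. By Proposition 4,
$$\int u_\omega^2\,\delta^{2\theta-\alpha}\le C\int u_\omega^2e^{-2\rho}\kappa<\infty .$$
As $\theta\downarrow p$, the exponent $\alpha-2\theta$ increases to $1$. This proves (a).

(b) By Lemma 3, the measure $\omega=\kappa\,dx$ has $u_\omega\equiv\infty$ and $t(\omega)\le\gamma_*$. Part (a) forces $t(\omega)=\gamma_*$. ∎

## 7. Domains satisfying (F)

**Proposition 8.** *Let $1<\alpha<2$. Suppose that near each boundary point, after a rigid motion, $\Omega$ is the epigraph of a Lipschitz function $\varphi$ with*
$$\nabla\varphi=F_1+F_2,\qquad F_1\text{ continuous},\quad F_2\in W^{\alpha-1,1}_{\rm loc}.$$
*Then (F) holds.*

For $C^1$ domains, take $F_2=0$. For convex domains and Lipschitz polyhedra, $\nabla\varphi\in BV_{\rm loc}\subset W^{\alpha-1,1}_{\rm loc}$, so we may take $F_1=0$.

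*Proof.* Fix $\varepsilon$. By compactness of $\partial\Omega$, it suffices to consider points $x=(x',\varphi(x')+r)$, with $x'$ in a relatively compact part $U$ of one chart and $r>0$ small. For these points $\delta(x)\approx r$.

We claim that there is a large $M$ with the following property. If $r<M^{-2}$, $\varphi$ is differentiable at $x'$, and
$$r^{1-n}\int_{|y'-x'|<Mr}|\nabla\varphi(y')-\nabla\varphi(x')|\,dy'\le\frac1M,\tag{13}$$
then $x$ is $\varepsilon$-flat.

If not, take counterexamples $x_j$ with $M=j\to\infty$. The functions
$$\xi\mapsto\frac{\varphi(x_j'+r_j\xi)-\varphi(x_j')}{r_j},\qquad|\xi|<j,$$
are uniformly Lipschitz. By the Arzelà–Ascoli theorem and (13), a subsequence converges locally uniformly to a linear function. So the domains $(\Omega-x_j)/r_j$ converge, locally uniformly as epigraphs, to a half-space containing $0$. Moreover $\delta(x_j)/r_j$ converges to the distance from $0$ to the boundary of that half-space. Hence $x_j$ is $\varepsilon$-flat for large $j$ in the subsequence, a contradiction.

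For small $r$, uniform continuity shows that $F_1$ contributes at most $1/(2M)$ to the left side of (13). Thus, almost everywhere,
$$1_{N_\varepsilon}(x)\le2Mr^{1-n}\int_{|y'-x'|<Mr}|F_2(y')-F_2(x')|\,dy' .$$
Multiply by $r^{-\alpha}$ and integrate in $r$ and $x'$. For a slightly larger set $U'$, still relatively compact in the chart, the result is at most
$$C\iint_{U'\times U'}\frac{|F_2(y')-F_2(x')|}{|y'-x'|^{(n-1)+(\alpha-1)}}\,dx'\,dy'<\infty .\qquad∎$$
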